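\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\age}{{\rm age}}

\title{Orbifold Seifert form and orbifold E-functions via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an isolated singularity with a finite abelian group of symmetries, W.~Ebeling and S.~M.~Gusein-Zade constructed an orbifold Milnor lattice with a Seifert form and a monodromy operator. We derive their theorems on these objects from a closed formula for the Seifert form. We also give a short proof of their duality theorem for the even and odd E-functions of invertible polynomials. It needs neither the classification of these polynomials nor explicit bases of their Milnor algebras.
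\end{abstract}

\section{Introduction}
In \cite{EG}, W.~Ebeling and S.~M.~Gusein-Zade equipped the quantum homology group $\calH_{f,G}$ of H.~Fan, T.~Jarvis, and Y.~Ruan \cite{FJR} with a monodromy operator, a lattice and a Seifert form. They showed that the operator preserves the lattice, and that the form is integral, non-degenerate and related to the operator almost as in the classical theory \cite[Theorems~1--3]{EG}. For an invertible polynomial, they proved that the Berglund--H\"ubsch--Henningson duality matches the bigradings of the even and odd parts of the quantum cohomology groups \cite[Theorem~4]{EG}. Here we prove all four theorems.

In \cite{EG} the Seifert form is assembled from forms of $A_k$-singularities. It is then restricted to $\calH_{f,G}$ with the help of a simultaneous isotypic decomposition of a group ring. We regard the group ring as a space of functions with pointwise multiplication. The lattice becomes an ideal in the ring of virtual characters, and the form becomes the scalar product of characters with a weight $w$. Non-degeneracy then means that $w$ has no zeros, and the monodromy relation is a comparison of $w(g)$ with $w(g^{-1})$.

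The duality theorem is deduced in \cite{EG} from the computations of \cite{EGT}. Like the earlier ones of M.~Kreuzer \cite{Kreuzer} and M.~Krawitz \cite{Krawitz}, these use the classification \cite{KS} and examine monomial bases for chains and loops case by case. L.~Borisov \cite{Borisov} avoided the classification by means of vertex algebras, and M.~Aldi and A.~Peruni\v{c}i\'c \cite{AP} gave a variant based on twisted de Rham complexes and spectral sequences. These two papers construct isomorphisms, whereas the theorem only compares dimensions. We obtain the dimensions from two facts. The first is a symmetry of multiplicities of characters. It is the character version of the equivariant Saito duality \cite{Saito}, and we prove it by the stratification used there. The second is that the character of an eigenform determines its degree. For chains and loops this is part of the case analysis in \cite[Section~4]{EGT}. The new step is to derive it from one inequality valid for all isolated critical points (Lemma~\ref{lem:weights}).

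\section{Quantum homology group}
Let a finite abelian group $G$ act faithfully and diagonally on $\CC^n$, preserving a germ $f:(\CC^n,0)\to(\CC,0)$ with an isolated critical point. For $g\in G$, denote by $n_g$ the dimension of the fixed subspace, by $f^g$ the restriction of $f$ to it, and by $V_{f^g}$ the Milnor fibre. The same notations are used for subgroups. At a fixed point the derivatives of $f$ in the non-fixed coordinates vanish, so the critical point of such a restriction is again isolated. We write $\ee[r]=\exp(2\pi\sqrt{-1}\,r)$, coordinatewise for vectors. If $g=\ee[r]$ with $r\in[0,1)^n$, then $\age(g)=\sum r_j$. Thus
\[
a(g):=\ee[\age(g)]=\det g
\]
is a character of $G$.

We view a bilinear form $B$ as the map $x\mapsto B(x,\cdot)$. So $\Phi=B^{-1}B^T$ means that $B(\Phi x,y)=B(y,x)$. The classical Seifert form $L_{f^g}$ on $\widetilde H_{n_g-1}(V_{f^g};\ZZ)$ is integral, non-degenerate and $G$-invariant, and the classical monodromy operator is
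\begin{equation}\label{eq:classical}
\varphi_{f^g}=(-1)^{n_g}L_{f^g}^{-1}L_{f^g}^T
\end{equation}
(see \cite{AGV}). For $n_g=0$ the homology group is $\ZZ$ with the trivial action, and $L_{f^g}=\varphi_{f^g}=1$.

\begin{definition}[\cite{FJR,EG}]
The \emph{quantum homology group} is $\calH_{f,G}=\bigoplus_{g\in G}\calH_g$, where $\calH_g=\widetilde H_{n_g-1}(V_{f^g};\CC)^G$. The \emph{orbifold monodromy operator} $\varphi_{f,G}$ acts on $\calH_g$ as $a(g)\varphi_{f^g}$.
\end{definition}

Averaging over $G$ shows that the invariant integral classes form a lattice $\calH_g^{\ZZ}$ of full rank in $\calH_g$, and that the restriction $L^G_{f^g}$ of $L_{f^g}$ to $\calH_g$ is non-degenerate. Since $\varphi_{f^g}$ commutes with $G$, it preserves $\calH_g^{\ZZ}$, and (\ref{eq:classical}) holds on $\calH_g$.

\section{Orbifold Milnor lattice}
Let $K\subset G$ be the isotropy subgroup of a point of $\CC^n$. Denote by $K^\circ$ the complement in $K$ of all smaller isotropy subgroups, and by $E_K$ the space of complex functions on $K$ supported in $K^\circ$. Each $g\in G$ lies in exactly one $K^\circ$: the smallest isotropy subgroup containing $g$ is that of a generic fixed point of $g$. This subgroup has the same fixed subspace as $g$. Hence
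\begin{equation}\label{eq:sum}
\calH_{f,G}=\bigoplus_K E_K\otimes\calH_K,\qquad
\varphi_{f,G}=\bigoplus_K a\otimes\varphi_{f^K},
\end{equation}
where a function acts on $E_K$ by pointwise multiplication.

Let $R$ be the ring of virtual characters of $K$, regarded as functions on $K$. Let $p$ be the order of $a$ as a character of $K$. The function $N=1+a+\dots+a^{p-1}$ equals $p$ on $\ker a$ and vanishes elsewhere. Consider the ideal
\[
M=(1-a,\,p)=(1-a,\,N)\subset R.
\]
One has $R/M=(\ZZ/p\ZZ)[K^*/\langle a\rangle]$, where $K^*$ is the group of characters. So $M$ consists of the virtual characters whose coefficients have sum divisible by $p$ on each coset of $\langle a\rangle$. This is the lattice $\ZZ^{(p_K)}[K^*]$ of \cite{EG}, where $e_g$ stands for the delta function at $g$ and $\widehat e_\alpha$ for the character $\alpha^{-1}$.

\begin{definition}[\cite{EG}]
The \emph{orbifold Milnor lattice} is
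\[
\Lambda_{f,G}=\bigoplus_K (E_K\cap M)\otimes\calH_K^{\ZZ}.
\]
\end{definition}

\begin{theorem}\label{thm:lattice}
The group $\Lambda_{f,G}$ is a lattice of full rank in $\calH_{f,G}$, and $\varphi_{f,G}$ maps it onto itself.
\end{theorem}

\begin{proof}
The group $E_K\cap M$ is an ideal of $R$ and $a$ is a unit of $R$. This gives the invariance. For a subgroup $H\subset K$, the sum of the characters trivial on $H$ is $|K/H|$ times the indicator function $1_H$. Therefore $E_K\cap M$ contains a non-zero multiple of $1_{K^\circ}=\prod_H(1-1_H)$, where $H$ runs over the smaller isotropy subgroups. The products of this function with the characters span $E_K$.
\end{proof}

\section{Orbifold Seifert form}
The characters of $K$ are orthonormal with respect to the bilinear form $\langle u,v\rangle=|K|^{-1}\sum_{g\in K}u(g)v(g^{-1})$. Define two functions on $K$ by
\[
w(g)=\frac1{a(g)-1},\ \ \iota(g)=1\ \text{ if }a(g)\ne1;\qquad
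w(g)=-\frac1p,\ \ \iota(g)=-1\ \text{ if }a(g)=1.
\]
(Multiplication by $\iota$ is the operator $I$ of \cite{EG}.) Put
\begin{equation}\label{eq:ell}
\ell(u,v)=\langle wu,v\rangle=\frac1{|K|}\sum_{g\in K}w(g)\,u(g)\,v(g^{-1}).
\end{equation}

\begin{definition}
Let $\ell_K$ be the restriction of $\ell$ to $E_K$. The \emph{orbifold Seifert form} $L_{f,G}$ is the direct sum of the forms $L_K=(-1)^{n_K}\ell_K\otimes L^G_{f^K}$ on the summands of (\ref{eq:sum}).
\end{definition}

Let us check that this is the form of \cite{EG}. One has $w(1-a)=-1$ outside $\ker a$ and $wN=-1$ on $\ker a$. Hence, for $u,v\in R$,
\begin{equation}\label{eq:values}
\ell\big((1-a)u,(1-a)v\big)=-\langle u,(1-a)v\rangle,\qquad
\ell(Nu,Nv)=-\langle u,Nv\rangle,
\end{equation}
while $(1-a)R$ and $NR$ are orthogonal in both orders. In particular, the spans of different cosets $\beta\langle a\rangle\subset K^*$ are orthogonal. The span of one coset has the basis formed by $N\beta$ and $\delta_j=(1-a)a^{-j}\beta$, $1\le j<p$. By (\ref{eq:values}), the only non-zero values on this basis are
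\[
\ell(N\beta,N\beta)=-1,\qquad \ell(\delta_j,\delta_j)=-1,\qquad \ell(\delta_j,\delta_{j+1})=1.
\]
This is the direct sum of $(-1)$ and the Seifert matrix of $A_{p-1}$, which is how the form $\widehat\ell_K$ is defined in \cite[Section~6]{EG}.

\begin{theorem}\label{thm:Seifert}
The form $L_{f,G}$ takes integer values on $\Lambda_{f,G}$. The forms $\ell_K$ and $L_K$ are non-degenerate, and
\[
a=-\iota\,\ell_K^{-1}\ell_K^T\ \text{ on }E_K,\qquad
\varphi_{f,G}=(-1)^{n_K+1}\iota\,L_K^{-1}L_K^T\ \text{ on }E_K\otimes\calH_K.
\]
\end{theorem}

\begin{proof}
By (\ref{eq:values}), the form $\ell$ is integral on $M=(1-a)R+NR$. The delta functions $e_g$, $g\in K^\circ$, form a basis of $E_K$, and $K^\circ$ is stable under inversion. By (\ref{eq:ell}), $e_g$ pairs only with $e_{g^{-1}}$, with the value $w(g)/|K|\ne0$. So $\ell_K$ is non-degenerate, and $\ell_K^{-1}\ell_K^T$ multiplies $e_g$ by
\[
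w(g^{-1})/w(g)=-\iota(g)a(g).
\]
Taking the tensor product with $L^G_{f^K}$ and using (\ref{eq:classical}), one gets the statements about $L_K$.
\end{proof}

\begin{remarks}
{\bf 1.} The factor $(-1)^{n_K}$ is omitted in \cite[Theorem~3]{EG}. It is necessary: for $f=x^2$ and trivial $G$ one has $\varphi_{f,G}=\iota=-1$ and $L_K^{-1}L_K^T=1$. Also, the triangular matrix of $A_{p-1}$ in \cite{EG} has to be read as the Gram matrix, as above. The transposed reading would replace $a$ by $a^{-1}$ in the first relation.

\noindent{\bf 2.} The intersection forms of \cite{EG} are direct sums of the forms $-L_K+(-1)^{n_K}L_K^T$ or of the forms $\pm(L_K+L_K^T)$. By Theorem~\ref{thm:Seifert} they are integral, and those of the second kind are symmetric and even.
\end{remarks}

\section{Invertible polynomials}
Let $A$ be an $n\times n$ matrix of non-negative integers with $\det A\ne0$, and let
\[
f=\sum_{i=1}^n\prod_{j=1}^n x_j^{A_{ij}},\qquad
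\tf=\sum_{j=1}^n\prod_{i=1}^n y_i^{A_{ij}}
\]
be dual non-degenerate invertible polynomials. This means that both are quasihomogeneous with positive weights and have an isolated critical point at the origin. The weights $q_j$ of $f$ are normalized by $Aq=(1,\dots,1)^T$, and we take $V_f=f^{-1}(1)$.

The group $G_f$ of diagonal symmetries of $f$ consists of the elements $g=\ee[r]$ with $Ar\in\ZZ^n$. The group $G_{\tf}$ consists of the elements $\tg=\ee[s]$ with $sA\in\ZZ^n$. Both have order $|\det A|$, and the pairing $\tg(g)=\ee[sAr]$ identifies each with the character group of the other. The dual $\tG$ of a subgroup $G\subset G_f$ is its annihilator, so the dual of $\tG$ is $G$. Let $I_g$ be the set of indices of the coordinates fixed by $g=\ee[r]$, and put
\[
c(g)=\age(g)-\frac{n-n_g}2=\sum_{j:\,r_j\notin\ZZ}\Big(r_j-\lfloor r_j\rfloor-\frac12\Big).
\]
We use the same notations for $\tg$.

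We recall the standard description of the vanishing cohomology of a quasihomogeneous singularity \cite{Steenbrink,AGV}. Let $I\subset\{1,\dots,n\}$ be such that $f_I=f|_{\CC^I}$ has an isolated critical point (the empty set is allowed). The space $\Omega_I=\Omega^{|I|}(\CC^I)/df_I\wedge\Omega^{|I|-1}(\CC^I)$ is spanned by the forms
\[
\omega_m=\bigwedge_{j\in I}x_j^{m_j-1}dx_j\quad(m_j\ge1),\qquad
\deg\omega_m:=\sum_{j\in I}m_jq_j-\frac{|I|}2.
\]
If some of the $\omega_m$ form a basis of $\Omega_I$, then the corresponding forms $\omega_m/df_I$ give a basis of $\widetilde H^{|I|-1}(V_{f_I};\CC)$. So these two spaces are isomorphic representations of the group of all diagonal symmetries $h$ of $f_I$. The partial derivatives of $f_I$ form a regular sequence, whence the graded trace of $h$ is
\begin{equation}\label{eq:trace}
P_I(h,T):=\sum_d T^d\,{\rm tr}\big(h^*\,|\,(\Omega_I)_d\big)
=\prod_{j\in I}\frac{h_jT^{q_j-1/2}-T^{1/2}}{1-h_jT^{q_j}}.
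\end{equation}

Thus the quantum cohomology group of $(f,G)$ is $\bigoplus_{g\in G}\Omega_{I_g}^G$. Its Hodge bigrading, shifted by the ages, is such that a basis element of degree $d$ in $\Omega_{I_g}^G$ contributes the monomial $(t\bar t)^{c(g)}(\bar t/t)^d$ to the generating function \cite[Equations~(2.8), (2.9)]{EGT}. For $i\in\ZZ/2\ZZ$, the function $E^i(f,G)(t,\bar t)$ of \cite{EG} is the sum of these contributions over all $g\in G$ with $n_g\equiv i$.

For $g\in G_f$ and $\tg\in G_{\tf}$, let $\mu_f(g,\tg)$ be the multiplicity of the character $\tg$ of $G_f$ in $\Omega_{I_g}$. Call a pair $(I,J)$ of subsets of $\{1,\dots,n\}$ a \emph{block} of $A$ if $|I|=|J|$ and the rows of $A$ indexed by $J$ are supported in $I$. In this case $A$ is block triangular, with invertible diagonal blocks $A_{J,I}$ and $A_{J^c,I^c}$.

\begin{proposition}[cf.\ \cite{Saito}]\label{prop:mult}
One has $\mu_f(g,\tg)=\mu_{\tf}(\tg,g)$. If this number is not zero, then $n_g+n_{\tg}\equiv n \bmod 2$.
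\end{proposition}

\begin{proof}
For $I\ne\emptyset$, let $J$ be the set of all rows supported in $I$. These rows are linearly independent, so their monomials define a surjective homomorphism $(\CC^*)^I\to(\CC^*)^J$. Its kernel has Euler characteristic $0$ if $|J|<|I|$, and has $|\det A_{J,I}|$ elements if $|J|=|I|$. The set $V_f\cap(\CC^*)^I$ is the preimage of $\{z\in(\CC^*)^J:\sum z_i=1\}$, which has Euler characteristic $(-1)^{|J|-1}$ for $J\neq\emptyset$. The Lefschetz number of $h\in G_f$ on $V_{f^g}$ is the Euler characteristic of its fixed point set. Therefore
\[
(-1)^{n_g}\,{\rm tr}(h^*|\,\Omega_{I_g})=1-\chi(V_f\cap\CC^{I_g\cap I_h})
=\sum_{I\subset I_g\cap I_h}(-1)^{|I|}\,|\det A_{J,I}|,
\]
where the sum is over blocks, the empty one contributing $1$.

For a block $(I,J)$, the elements $h$ with $I\subset I_h$ are the $\ee[r]$ with $r\in\QQ^{I^c}$ and $Ar\in\ZZ^{J^c}$. They form a subgroup of order $|\det A_{J^c,I^c}|=|G_f|/|\det A_{J,I}|$. Since $Ar$ runs through all of $\ZZ^{J^c}$, the character $\tg$ is trivial on this subgroup if and only if $J^c\subset I_{\tg}$. Multiplying by $\tg(h)^{-1}$ and averaging over $h\in G_f$, we get
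\begin{equation}\label{eq:mult}
(-1)^{n_g}\mu_f(g,\tg)=\sum_{I\subset I_g,\ J^c\subset I_{\tg}}(-1)^{|I|}.
\end{equation}
The map $(I,J)\mapsto(J^c,I^c)$ is a bijection between the blocks of $A$ and those of $A^T$. Hence $(-1)^{n_g}\mu_f(g,\tg)=(-1)^{n+n_{\tg}}\mu_{\tf}(\tg,g)$. Both statements follow, because multiplicities are non-negative.
\end{proof}

To find the degrees we use the function $\rho(x)=\frac12(\lfloor x\rfloor+\lceil x\rceil-1)$. It is non-decreasing, it vanishes on $(0,1)$, and $\rho(1-x)=-\rho(x)$.

\begin{lemma}\label{lem:weights}
Let a polynomial $F(y_1,\dots,y_n)$ have an isolated critical point at the origin. Give the variables real weights $s_1,\dots,s_n$, of arbitrary signs, such that each monomial of $F$ has weight at least $1$. Then $\sum_i\rho(s_i)\ge0$.
\end{lemma}

\begin{proof}
Assume that $s_1\le\dots\le s_n$. It suffices to show that $\rho(s_k)+\rho(s_{n+1-k})\ge0$ for each $k$. This is clear if both weights are positive, so by symmetry let $s_k\le0$. On the space $\CC^k$ of the first $k$ variables, the origin is not an isolated common zero of the last $k-1$ partial derivatives of $F$. Hence some $\partial F/\partial y_l$ with $l\le n+1-k$ does not vanish identically on $\CC^k$. Thus $F$ contains the product of $y_l$ and a monomial in $y_1,\dots,y_k$, which is non-constant since $F$ has no linear terms. The weight of this product is at most $s_{n+1-k}+s_k$. So $s_{n+1-k}\ge1-s_k$, and $\rho(s_{n+1-k})\ge-\rho(s_k)$.
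\end{proof}

The count of dimensions in this proof is the one behind A.~G.~Kouchnirenko's criterion \cite{Kou} for the existence of an isolated singularity with given weights.

\begin{proposition}\label{prop:degree}
If the character $\tg$ of $G_f$ occurs in $\Omega_I$ in degree $d$, then $d=c(\tg)$.
\end{proposition}

\begin{proof}
First let $I$ belong to a block $(I,J)$. Take a form $\omega_m$ with character $\tg$ and degree $d$, put $m_j=0$ for $j\notin I$, and write $m=sA$. Then $s$ is supported in $J$, $\tg=\ee[s]$, and $\sum m_jq_j=\sum s_i$. Hence
\[
d-c(\tg)=\sum_{i\in J}\rho(s_i).
\]
Give $y_i$ the weight $s_i$ for $i\in J$ and the weight $1/2$ for $i\notin J$. For $j\in I$, the $j$-th monomial of $\tf$ has weight at least $m_j\ge1$. For $j\notin I$, it involves only variables $y_i$ with $i\notin J$ and has degree at least two, so its weight is again at least $1$. As $\rho(1/2)=0$, Lemma~\ref{lem:weights} gives $d\ge c(\tg)$. Each factor in (\ref{eq:trace}) is invariant under $(h,T)\mapsto(h^{-1},T^{-1})$. So $\tg^{-1}$ occurs in degree $-d$, and the same inequality gives $-d\ge c(\tg^{-1})=-c(\tg)$. Thus $d=c(\tg)$.

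If $I$ does not belong to a block, we use induction on $|I|$ and the rigidity argument of M.~Atiyah and F.~Hirzebruch \cite{AH}. Now $f_I$ has fewer than $|I|$ monomials, so it is invariant under an action $x_j\mapsto\lambda^{v_j}x_j$ of $\CC^*$ with $0\ne v\in\ZZ^I$. Its restriction to the fixed subspace $\CC^{I'}$, $I'\subsetneq I$, has an isolated critical point. The connected group $\CC^*$ acts trivially on cohomology, so $P_I(\lambda^vh,T)$ does not depend on $\lambda$. Letting $\lambda$ tend to $0$ and to $\infty$ in (\ref{eq:trace}), we obtain
\[
P_I(h,T)=(-T^{1/2})^{k}P_{I'}(h,T)=(-T^{1/2})^{-k}P_{I'}(h,T),\qquad k=\sum_{j\in I}{\rm sign}\,v_j.
\]
Since $\Omega_I\ne0$, this forces $k=0$. Hence $\Omega_I\cong\Omega_{I'}$ as graded representations of $G_f$.
\end{proof}

\begin{theorem}\label{thm:dual}
For every subgroup $G\subset G_f$ and $i\in\ZZ/2\ZZ$ one has
\[
E^i(f,G)(t,\bar t)=E^{i+n}(\tf,\tG)(t^{-1},\bar t).
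\]
In particular, the lattices $\Lambda_{f,G}$ and $\Lambda_{\tf,\tG}$ have the same rank.
\end{theorem}

\begin{proof}
The space $\Omega_{I_g}^G$ is the sum of the eigenspaces with characters in $\tG$. By Proposition~\ref{prop:degree},
\[
E^i(f,G)(t,\bar t)=\sum_{(g,\tg)\in G\times\tG,\ n_g\equiv i}
\mu_f(g,\tg)\,(t\bar t)^{c(g)}\,(\bar t/t)^{c(\tg)}.
\]
By Proposition~\ref{prop:mult}, we may replace $\mu_f(g,\tg)$ by $\mu_{\tf}(\tg,g)$ and the condition $n_g\equiv i$ by $n_{\tg}\equiv i+n$. The substitution $t\mapsto t^{-1}$ interchanges $t\bar t$ and $\bar t/t$, so the resulting sum is $E^{i+n}(\tf,\tG)(t^{-1},\bar t)$. For the ranks, put $t=\bar t=1$ and sum over $i$.
\end{proof}

\begin{example}
For $f=x^3y+xy^5$ the only blocks are the empty one and the full one. By (\ref{eq:mult}), $\mu_f(g,\tg)$ is the number of trivial elements in the pair $(g,\tg)$. Hence $\dim\calH_{f,G}=|G|+|\tG|$. For the dual groups of orders $7$ and $2$ one finds the rank $9$ of both lattices in \cite[Example~2]{EG}.
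\end{example}

\begin{example}
In a sum of chains and loops, an element $g$ which fixes $x_j$ also fixes the next variable. So $I_g$ always belongs to a block, and the second part of the proof of Proposition~\ref{prop:degree} is not needed. That part serves to cover polynomials such as $f=xy+xz^2+yz^2$, with $\tf=uv+uw+v^2w^2$. Both define the singularity $A_3$, but $f$ is not a sum of chains and loops, and $f^g=xy$ for $g=(1,1,-1)$.
\end{example}

\end{document}
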